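\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{coro}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\operatorname{ep}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Aggregated Markov processes and detailed balance]{On aggregated Markov processes and the undecidability of detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An aggregated Markov process is the signal seen by an observer who only knows to which class of states a Markov chain belongs. Several conditions are known to be necessary for such a signal to come from a chain in detailed balance. We prove that no effective condition is both necessary and sufficient, even for two-level signals given by rational chains with a bounded number of states. More precisely, no algorithm separates the signals having a finite reversible representation from those whose representations, finite or countable, all have entropy production bounded away from zero. Some signals of finite chains have reversible representations only on infinite state spaces. The problem of recognizing the finite blocks of reversible transition functions is also shown to be undecidable.
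\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The study of functions of Markov chains goes back to Blackwell and Koopmans \cite{BK}, who observed that very different chains can produce the same observed process. In continuous time such functions are called aggregated Markov processes. Since the work of Colquhoun and Hawkes \cite{CH} and of Fredkin and Rice \cite{FR} they have been the standard description of an ion channel, whose record only shows whether it is open or closed. A basic question is whether the mechanism behind a record can be in thermal equilibrium, i.e., whether the chain can satisfy detailed balance. For a fully visible chain this is answered by the cycle criterion of Kolmogorov \cite{Kol}. For an aggregated process one has to decide whether \emph{some} reversible chain, on a state space of unknown size, produces the given signal.

Several necessary conditions are available. The signal must be symmetric under time reversal, which is the basis of the tests of Song and Magleby \cite{SM} and of Mart\'inez et al.\ \cite{MBHP}. The dwell times must have completely monotone distributions (Keilson \cite{Kei}, Kijima and Kijima \cite{KK}), a fact used by Tu \cite{Tu} to argue that the bacterial flagellar switch consumes energy. Further, the signal must be reflection positive (Klein \cite{Klein}). In the other direction, Kienker \cite{Kie}, Larget \cite{Lar} and Bruno et al.\ \cite{BYP} described equivalent representations and their canonical forms. These forms can have negative rates, and hence they do not decide whether a reversible chain exists. A quantitative version of the problem was considered by Ehrich \cite{Ehr} and by Skinner and Dunkel \cite{SD1,SD2}, who minimized the entropy production $\ep(X)$ over families of chains compatible with the observations. If the whole law of a signal $Y$ is known, the best possible lower bound on dissipation is
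\begin{align}
\sigma(Y)\,:=\,\inf\{\ep(X): X \text{ represents } Y\}.
\label{sigma}
\end{align}
To our knowledge no necessary and sufficient condition has been found, either for the existence of a reversible representation or for the vanishing of \eqref{sigma}.

We show here that both problems have a negative solution: no algorithm separates the signals with a finite reversible representation from those with $\sigma(Y)>0$ (Theorem \ref{teund}). This holds for signals with two levels, which is the smallest non-trivial number. Our signals are given exactly, by chains with rational rates and a bounded number of states, and they satisfy all the necessary conditions listed above. We also obtain signals of finite chains which are compatible with detailed balance only through infinitely many hidden states, and we derive the corresponding result for blocks of transition functions.

Undecidability for finite stochastic systems is familiar from the emptiness problem for probabilistic automata (Paz \cite{Paz}). That problem concerns the behaviour of one given system, while ours concerns the existence of a second system of arbitrary size. The proof uses three known ideas. These are the simulation of machines by piecewise affine maps (Moore \cite{Moo}, Koiran et al.\ \cite{KCG}), the construction of a chain on the vertices of an invariant polytope (Dharmadhikari \cite{Dha}, Heller \cite{Hel}, O'Cinneide \cite{OC}), and the recovery of a Hilbert space from a reflection positive law \cite{Klein}. The new step is to design the dwell times so that the hidden states of every reversible representation are forced to contain the run of the machine.

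\section{Preliminaries}
Here we fix the terminology on Markov chains and recall the two facts from computability theory which are needed later.

\subsection{Aggregated Markov processes and entropy production}
\label{secmodels}
A \emph{model} is an irreducible stationary Markov chain $X(t)$, $t\geq0$, with right-continuous stepped paths in a finite or countable space $\cS$, together with a set $\cS^+\subset\cS$ of \emph{open} states. The other states are \emph{closed}. We write $\pi$ for the stationary law, $q(a,b)$ for the jump rates and $F(a,b):=\pi(a)q(a,b)$, $a\neq b$. We always assume that $\sum_{a\neq b}F(a,b)<\infty$, i.e., the mean number of jumps per unit time is finite. The \emph{signal} of the model is the $\{0,1\}$-valued process $Y(t):=\one_{\cS^+}(X(t))$, and the model \emph{represents} any process with the law of $Y$.

A model is \emph{reversible} if $F(a,b)=F(b,a)$ for all $a\neq b$. Its entropy production \cite{Sch} is
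\begin{align}
\ep(X)\,:=\,\frac12\sum_{a\neq b}\big(F(a,b)-F(b,a)\big)\log\frac{F(a,b)}{F(b,a)}\,\in\,[0,\infty],
\end{align}
where pairs with $F(a,b)=F(b,a)=0$ are omitted. It vanishes exactly for reversible models. By $d_T(Y,Y')$ we denote the total variation distance between the laws of two signals on $[0,T]$, defined as the largest difference between the probabilities of an event.

With every model we associate the operators
\begin{align}
&\Pi_1f:=\one_{\cS^+}f,\qquad \Pi_0f:=f-\Pi_1f,\qquad P_tf(a):=\mathbb{E}^af(X(t)),\notag\\
&S_tf(a):=\mathbb{E}^a\big[f(X(t));\ Y\text{ is constant on }[0,t]\big].
\label{letters}
\end{align}
They are positivity preserving contractions of $L^2(\pi)$, and they are self-adjoint when the model is reversible. A \emph{word} is a finite formal product $W$ of the symbols $\Pi_0,\Pi_1,P_t,S_t$, $t\geq 0$, and it defines an operator in each model. By the Markov property, $\pi(W\one)$ is the probability that $Y$ belongs to a set of paths which depends on $W$ only and which involves a bounded time interval. In particular the numbers $\pi(W\one)$ include the finite-dimensional distributions of $Y$.

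\subsection{Counter machines}
\label{secmachine}
A counter machine has control states $1,\dots,h$ and finitely many counters with values in $\{0,1,2,\dots\}$. Each control state carries one instruction. This is either ``increase a given counter and go to a given state'', or ``if a given counter is zero go to a given state, otherwise decrease it and go to another given state'', or ``accept'', or ``reject''. The input $n$ is the initial value of the first counter, the other counters starting from zero.

Every partial recursive function is computed by a counter machine (Minsky \cite{Min}). Further, if $(\varphi_n)$ is a standard enumeration of the partial recursive functions, then no decidable set contains $\{n:\varphi_n(n)=0\}$ and is disjoint from $\{n:\varphi_n(n)=1\}$ (see \cite{Rog}). Hence we can fix, for the whole paper, one machine with the following property:
\begin{align}
\text{no decidable set contains all accepted inputs and no rejected input.}
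\label{insep}
\end{align}
By adding a counter which is increased after each step, we may assume that a run never repeats a configuration before it halts.

Let $d-1$ be the number of counters. The configuration with control state $p$ and counters $n_2,\dots,n_d$ is coded by
\begin{align}
y\,=\,\Big(\frac{p}{h+1},\,2^{-n_2},\dots,2^{-n_d}\Big)\,\in\,[0,1]^d.
\end{align}
We denote by $y(0),y(1),\dots$ the codes along the run on input $n$. If the run accepts we repeat the last code forever, so that this sequence is infinite unless $n$ is rejected.

Define $G\subset[0,1]^d\times[0,1]^d$ as the union of the following rational polytopes of pairs $(y,y')$. A state $p$ which increases the counter $i$ contributes the pairs with $y'_i=y_i/2$. A state $p$ which tests the counter $i$ contributes the pairs with $y_i=y'_i=1$, and the pairs with $y_i\leq1/2$ and $y'_i=2y_i$. In all three cases we also require that $y_1=p/(h+1)$, that $y'_1$ codes the next control state, and that the remaining coordinates of $y$ and $y'$ agree. An accepting state $p$ contributes the pairs with $y_1=p/(h+1)$ and $y'=y$, and a rejecting state contributes nothing. Finally we add the two faces $\{y_1=0\}$ and $\{y_1=1\}$, on which $y'$ is arbitrary.

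No code has first coordinate $0$ or $1$. Therefore the only $y'$ with $(y(l),y')\in G$ is $y(l+1)$, and there is no such $y'$ if $y(l)$ is rejecting.

\section{Two-level signals associated with a counter machine}
For a reversible chain the probabilities of observable events are inner products of non-negative functions of the hidden state. We shall arrange that these functions include the inequalities defining a polytope, so that a reversible representation induces a probability law on the polytope. The signal will reveal only the first two moments of this law. We therefore begin by expressing the run of the machine through a polytope, prescribed moments, and equalities between marginals. The input $n$ is fixed in this section and in the next one.

\subsection{The polytopes}
For a vector $x$ let $|x|$ be the vector of the absolute values of its coordinates. Let $R$ be the set of all $x=(x^0,\dots,x^4)$, with blocks $x^j\in[-1,1]^d$, such that
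\begin{align}
|x^i|=y(0)\quad\text{and}\quad(|x^0|,|x^j|)\in G\qquad\text{for some }i,j\in\{1,2,3,4\}.
\label{defR}
\end{align}
Splitting according to $i$, $j$, the piece of $G$ and the orthant of $x$, we write $R$ as a union of rational polytopes $R_\varepsilon$, $\varepsilon\in\{-1,1\}^s$, some of which may be empty. Neither $s$ nor the number of inequalities defining each piece depends on $n$. For $w\in\{-1,1\}^{3s}$ define $\varepsilon(w)\in\{-1,1\}^s$ by $\varepsilon(w)_i:=w_{3i-2}w_{3i-1}w_{3i}$, and put
\begin{align}
K_*\,:=\,\operatorname{conv}\bigcup_{w\in\{-1,1\}^{3s}}R_{\varepsilon(w)}\times\{w\},\qquad K_0=\dots=K_4:=[-1,1]^d.
\end{align}
Since each $w\in\{-1,1\}^{3s}$ is an extreme point of the cube and each piece is convex,
\begin{align}
(x,w)\in K_*\ \text{ and }\ w\in\{-1,1\}^{3s}\quad\text{imply}\quad x\in R.
\label{face}
\end{align}
The number of vertices of $K_*$, and hence the number of its facets, is bounded independently of $n$.

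The six indices $\alpha\in\{*,0,\dots,4\}$ are called \emph{types}. The type $*$ is \emph{linked} to each type $j$, and the types $j$ and $j+1$ are linked for $0\leq j\leq3$. We write $\alpha\sim\beta$ for linked types. Every link has $d$ \emph{shared coordinates}: the link $*\sim j$ identifies the block $x^j$ with the coordinates of $K_j$, and the link $j\sim j+1$ identifies the coordinates of the two cubes. For $\alpha\sim\beta$ let $\theta_{\alpha\beta}$ be the linear map, from the ambient space of $K_\alpha$ to that of $K_\beta$, which copies the shared coordinates and sets any other coordinate equal to zero.

A probability law on $K_\alpha$ is \emph{standard} if the coordinates are centered and uncorrelated, the coordinates $w_i$ of $K_*$ have variance $1$, and all other coordinates have variance $1/2$. A family $(\nu_\alpha)$ of standard laws, one for each type, is \emph{coherent} if for each link $\alpha\sim\beta$ the vector of shared coordinates has the same law under $\nu_\alpha$ and $\nu_\beta$.

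We use two devices to construct standard laws. First, given a law $\lambda$ on $[0,1]^d$, let $\lambda^c$ be the product law on $\{0,1\}^d$ whose $i$-th coordinate has mean $1-\int y_i^2\,d\lambda$. Under $(\lambda+\lambda^c)/2$ every coordinate has second moment $1/2$.

Second, let $\xi$ be a discrete random point of $R\cap[0,1]^{5d}$. Multiply its coordinates by independent uniform signs to get $x\in R$, take the first $\varepsilon$ with $x\in R_\varepsilon$, and choose $w$ uniformly among the solutions of $\varepsilon(w)=\varepsilon$. We call $(x,w)\in K_*$ the \emph{randomization} of $\xi$. Three uniform signs conditioned on their product are still pairwise independent and uniform. Thus, given $x$, the $w_i$ are centered and uncorrelated. It follows that all the coordinates of $(x,w)$ are centered and uncorrelated, and that
\begin{align}
\mathbb{E}\big[(x,w)\mid x^j\big]\,=\,\theta_{j*}x^j,\qquad 0\leq j\leq4.
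\label{condmean}
\end{align}

\begin{prop}
\label{propstandard}
For every input $n$, each $K_\alpha$ carries a standard law and contains $0$ in its interior. Further, $\theta_{\alpha\beta}(K_\alpha)\subset K_\beta$ whenever $\alpha\sim\beta$.
\end{prop}
\begin{proof}
Let $\xi^0$ be uniform on $\{0,1\}^d$ and let $v$ have law $(\delta_{y(0)})^c$. Let $(\xi^1,\dots,\xi^4)$ be a uniformly random arrangement of $y(0),y(0),v,v$. Then $\xi\in R$, because $\xi^0_1\in\{0,1\}$. The randomization of $\xi$ has a standard law on $K_*$, and its blocks have standard laws on the cubes. If $0$ were not interior to $K_\alpha$, some non-zero linear function would be non-negative on $K_\alpha$. Being centered, it would vanish almost surely under a standard law, which is impossible since the covariance matrix is invertible.

The last assertion needs a proof only for $\theta_{j*}$, and by convexity only at a vertex $z$ of the cube. Take the non-random point $\xi\in R$ in which one block, with index different from $0$ and $j$, equals $y(0)$ and the other four equal $(1,\dots,1)$. For its randomization the event $x^j=z$ has positive probability. Hence $\theta_{j*}z\in K_*$ by \eqref{condmean}.
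\end{proof}

\begin{prop}
\label{propcoherent}
The following assertions hold.
\begin{enumerate}
\item If $n$ is not rejected, there is a coherent family of discrete laws such that \eqref{condmean} holds under $\nu_*$. If $n$ is accepted, these laws have finite supports.
\item If $(\nu_\alpha)$ is any coherent family, then $n$ is not rejected and $\nu_0\{z:|z|=y(l)\}>0$ for all $l\geq 0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\kappa$ satisfy $\mathbb{P}(\kappa=l)=2^{-l-1}$, $l\geq0$. Let $\lambda$ be the law of $y(\kappa)$ and let $v$ have law $\lambda^c$. Using independent choices, let $\xi^0$ be $y(\kappa)$ or $v$ with equal probabilities, and let $(\xi^1,\dots,\xi^4)$ be a uniformly random arrangement of $y(0),y(\kappa+1),v,v$. Then $\xi\in R$. The average of $\delta_{y(0)}$ and the law of $y(\kappa+1)$ is $\lambda$, and thus all five blocks have law $(\lambda+\lambda^c)/2$. Let $\nu_*$ be the law of the randomization of $\xi$, and let $\nu_0=\dots=\nu_4$ be the common law of its blocks. This family has the required properties.

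(2) Under $\nu_*$ we have $|w_i|\leq1$ and $\mathbb{E}w_i^2=1$. Hence $w\in\{-1,1\}^{3s}$ almost surely, and $x\in R$ by \eqref{face}. By coherence $|x^0|,\dots,|x^4|$ have a common law $\mu$, which is also the law of $|z|$ under $\nu_0$. From \eqref{defR} we get $\mu\{y(0)\}\geq1/4$. Suppose that $\mu\{y(l)\}>0$. On the event $|x^0|=y(l)$ we have $(y(l),|x^j|)\in G$ for some $j\geq1$. Therefore $y(l)$ is not rejecting and $\mu\{y(l+1)\}\geq\mu\{y(l)\}/4$. The claim follows by induction.
\end{proof}

\subsection{Construction as aggregated Markov processes}
\label{secconstr}
For each facet of $K_\alpha$ take the affine function $\ell$ which vanishes on it, is non-negative on $K_\alpha$ and has maximum $1$ there. List the four functions $\ell,\ell,1-\ell,1-\ell$, each divided by twice the number of facets of $K_\alpha$. Doing this for all facets and types we obtain a list $(\alpha_j,\ell_j)$, $1\leq j\leq r$, of types and rational affine functions, with $r$ bounded independently of $n$. Every entry occurs at least twice, $\ell_j(0)>0$ by Proposition \ref{propstandard}, and for each $\alpha$
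\begin{align}
K_\alpha=\{z:\ell_j(z)\geq0\text{ whenever }\alpha_j=\alpha\},\qquad\sum_{j:\,\alpha_j=\alpha}\ell_j=1.
\label{list}
\end{align}
Since $K_\alpha$ is bounded, these $\ell_j$ span all the affine functions on $K_\alpha$.

Put $N:=3r+1$ and consider a path whose consecutive vertices are
\begin{align}
o_0,\ c_1,\ o_1,\ c_2,\ o_2,\ \dots,\ c_N,\ o_N.
\end{align}
Give them the masses $m(o_0):=2$ and, for $i\geq1$, $m(o_i):=1$ and $m(c_i):=2(i+1)$. The vertex $o_{3j}$ will serve as a gate for the inequality $\ell_j\geq0$.

A \emph{lift} consists of the following data:
\begin{enumerate}
\item[(a)] finite or countable sets $E_\alpha\subset K_\alpha$, regarded as disjoint for different types;
\item[(b)] for $\alpha\sim\beta$ and $z\in E_\alpha$, a law $p_{\alpha\beta}(z,\cdot)$ on $E_\beta$ with mean $\theta_{\alpha\beta}z$;
\item[(c)] for $1\leq j\leq r$, a law $\eta_j$ on $E_{\alpha_j}$ with mean $\ell_j(0)^{-1}\int z\,\ell_j(z)\,\nu(dz)$, where $\nu$ is a standard law on $K_{\alpha_j}$.
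\end{enumerate}
The point in (c) does not depend on $\nu$ and is rational. It belongs to $K_{\alpha_j}$, because $\ell_j\nu/\ell_j(0)$ is a probability law.

A lift defines a Markov chain on the union of the path and the sets $E_\alpha$, with the following jumps. A vertex $a$ of the path jumps to each of its neighbours at rate $1/m(a)$. In addition, for $1\leq j\leq r$, the vertex $o_{3j}$ jumps to $z\in E_{\alpha_j}$ at rate $\ell_j(0)\eta_j(z)$. A point $z\in E_\alpha$ jumps to $z'\in E_\beta$ at rate $p_{\alpha\beta}(z,z')$ if $\beta\sim\alpha$, and to $o_{3j}$ at rate $\ell_j(z)$ if $\alpha_j=\alpha$.

We keep only the states which can be reached from the path. The total jump rates are bounded, and by \eqref{list} the chain returns to the path at rate one. It is therefore irreducible and positive recurrent. Its stationary version, with $\cS^+:=\{o_0,\dots,o_N\}$, is the \emph{model of the lift}.

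We now show that the signal does not depend on the lift. Let $\cU$ be the finite-dimensional space whose elements $f$ consist of a real function on the path together with an affine function $f_\alpha$ on each $K_\alpha$. A function on one of these pieces is viewed as an element of $\cU$ by extending it by zero. For affine $f_\alpha,g_\alpha$ put $\langle f_\alpha,g_\alpha\rangle:=\int f_\alpha g_\alpha\,d\nu_\alpha$, which is the same for every standard law $\nu_\alpha$ on $K_\alpha$. An inner product on $\cU$ is then given by
\begin{align}
\langle f,g\rangle\,:=\,\sum_{a\text{ in the path}}m(a)f(a)g(a)+\sum_\alpha\langle f_\alpha,g_\alpha\rangle,
\end{align}
and we set $M:=\langle\one,\one\rangle$. Define $A:\cU\to\cU$ by
\begin{align}
(Af)(a)\,&:=\,\frac1{m(a)}\sum_{b\text{ adjacent to }a}\big(f(b)-f(a)\big)+\sum_{j=1}^r\one_{\{a=o_{3j}\}}\big\langle\ell_j,f_{\alpha_j}-f(a)\big\rangle,\notag\\
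(Af)_\alpha\,&:=\,\sum_{\beta\sim\alpha}\big(f_\beta\circ\theta_{\alpha\beta}-f_\alpha\big)+\sum_{j:\,\alpha_j=\alpha}f(o_{3j})\,\ell_j-f_\alpha,
\label{defA}
\end{align}
where $a$ and $b$ are vertices of the path. Let $\Pi_1$ be the multiplication by the indicator of $\cS^+$, let $\Pi_0:=I-\Pi_1$, and put
\begin{align}
D:=\Pi_0A\Pi_0+\Pi_1A\Pi_1,\qquad J:=A-D.
\end{align}
Words act on $\cU$ by reading $P_t$ as $e^{tA}$ and $S_t$ as $e^{tD}$. We denote by $\cV$ the subspace of the elements of $\cU$ which vanish on the path.

\begin{te}
\label{tesignal}
The following assertions hold for every input $n$.
\begin{enumerate}
\item The operator $A$ is self-adjoint and non-positive, and its kernel consists of the constants. The space $\cV$ is invariant under $D$, and $D\leq-I$ on $\cV$.
\item For the model of any lift and any word $W$,
\begin{align}
\pi(W\one)\,=\,M^{-1}\langle\one,W\one\rangle.
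\label{words}
\end{align}
Hence the signals of all lifts have the same law. We denote this signal by $Y_n$.
\item From $n$ one can compute a model which represents $Y_n$, has rational rates and has at most $N_0$ states, where $N_0$ does not depend on $n$.
\end{enumerate}
\end{te}
\begin{proof}
(1) For $\alpha\sim\beta$ we have
\begin{align}
\langle g_\alpha,f_\beta\circ\theta_{\alpha\beta}\rangle\,=\,g_\alpha(0)f_\beta(0)+\frac12\sum_i\partial_ig_\alpha\,\partial_if_\beta\,=\,\langle g_\alpha\circ\theta_{\beta\alpha},f_\beta\rangle,
\label{link}
\end{align}
where $i$ runs over the shared coordinates. This quantity is at most $\|g_\alpha\|\,\|f_\beta\|$. Choose any standard laws $\nu_\alpha$. By \eqref{list} and \eqref{defA},
\begin{align}
-\langle g,Af\rangle\,=\,&\sum_{\text{edges }ab}\big(f(a)-f(b)\big)\big(g(a)-g(b)\big)\notag\\
&+\sum_\alpha\sum_{\beta\sim\alpha}\big\langle g_\alpha,f_\alpha-f_\beta\circ\theta_{\alpha\beta}\big\rangle\notag\\
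&+\sum_{j=1}^r\int\big(f_{\alpha_j}-f(o_{3j})\big)\big(g_{\alpha_j}-g(o_{3j})\big)\,\ell_j\,d\nu_{\alpha_j}.
\label{form}
\end{align}
Each line is a symmetric non-negative form, the second one by \eqref{link}. If $Af=0$, the first line shows that $f$ equals a constant $c$ on the path. The third line, for $g=f$, then equals $\sum_\alpha\|f_\alpha-c\|^2$, so that $f=c\one$. If $f\in\cV$, then $Af$ vanishes at the vertices $c_i$, and thus $Df=\Pi_0Af\in\cV$. The third line gives $\langle f,Df\rangle=\langle f,Af\rangle\leq-\|f\|^2$.

(2) An element $f\in\cU$ restricts to a bounded function on the state space of the model. By (b), (c) and \eqref{list}, the generator $Q$ of the model maps the restriction of $f$ to the restriction of $Af$. Since $Q$ is bounded, $P_t=e^{tQ}$ and $S_t=\exp(t\Pi_0Q\Pi_0+t\Pi_1Q\Pi_1)$. Thus restriction commutes with every word. The functional $f\mapsto\pi(f)$ on $\cU$ vanishes on the range of $A$, which by (1) is the orthogonal complement of $\one$. Therefore $\pi(f)=M^{-1}\langle\one,f\rangle$, and \eqref{words} follows.

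(3) Let $E_\alpha$ be the set of vertices of $K_\alpha$. By Proposition \ref{propstandard}, the means required in (b) and (c) are rational points of the relevant polytopes. Each is a rational convex combination of vertices, and these combinations define a lift. The vertices, the facets and the combinations can all be computed from $n$ by rational linear programming. The number of states is at most $2N+1$ plus the total number of vertices.
\end{proof}

\subsection{Complete monotonicity of the dwell times}
The model just constructed need not be reversible. However, the necessary conditions recalled in the Introduction cannot detect this from its signal.

\begin{prop}
\label{proptests}
For every $n$ the signal $Y_n$ is symmetric under time reversal and reflection positive. Its open and closed dwell times have completely monotone survival functions.
\end{prop}
\begin{proof}
The letters of a word act as self-adjoint operators on $\cU$. Hence the adjoint $W^*$ of $W$ is the same word read backwards, and \eqref{words} takes the same value at $W$ and $W^*$. This is the symmetry. For words $W_1,\dots,W_p$ the matrix with entries $\pi(W_i^*W_j\one)=M^{-1}\langle W_i\one,W_j\one\rangle$ is positive semidefinite, which is reflection positivity. Finally,
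\begin{align}
\mathbb{P}\big(Y_n=i\text{ on }[0,t]\big)\,=\,M^{-1}\big\langle\Pi_i\one,e^{tD}\Pi_i\one\big\rangle,\qquad i=0,1,
\end{align}
is completely monotone in $t$, since $D$ is self-adjoint and non-positive. By stationarity, the survival function of a dwell at level $i$ is proportional to minus the derivative of this function.
\end{proof}

\section{The reversible representations}
We now relate the reversible representations of $Y_n$ to coherent families. One direction is a direct construction. The other one is the main step of the paper, since a model which represents $Y_n$ is not assumed to resemble a lift in any way.

\subsection{Construction from a coherent family}
\begin{te}
\label{teexist}
If $n$ is not rejected, there is a lift whose model is reversible. If $n$ is accepted, this model can be taken finite.
\end{te}
\begin{proof}
Take the family $(\nu_\alpha)$ of Proposition \ref{propcoherent}(1), and let $E_\alpha$ be the set of atoms of $\nu_\alpha$. Let $p_{\alpha\beta}(z,\cdot)$ be the law $\nu_\beta$ conditioned on having the same shared coordinates as $z$. Its mean is $\theta_{\alpha\beta}z$. This is \eqref{condmean} if $\beta=*$, and otherwise the law is a point mass. Put $\eta_j:=\ell_j\nu_{\alpha_j}/\ell_j(0)$. These data form a lift.

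Consider the finite measure which equals $m$ on the path and $\nu_\alpha$ on $E_\alpha$. The flow across an edge of the path is $1$ in both directions. The flow between $o_{3j}$ and $z\in E_{\alpha_j}$ is $\ell_j(z)\nu_{\alpha_j}(z)$ in both directions. If $z\in E_\alpha$ and $z'\in E_\beta$ have the same vector $u$ of shared coordinates, the flow in either direction is $\nu_\alpha(z)\nu_\beta(z')$ divided by the probability of $u$, which by coherence is the same under $\nu_\alpha$ and $\nu_\beta$. Hence detailed balance holds.
\end{proof}

\subsection{Limits of reversible models}
For the converse we allow approximate representations, because this is what controls the entropy production. The idea is the following. A long dwell selects the slowest mode of a non-negative function, and that mode is again non-negative. The vertex $o_0$ is the slowest open state, while the closed states $c_i$ become slower along the path. Thus we can start at $o_0$, walk down the path, and collect the inequalities $\ell_j\geq0$ one at a time.

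\begin{te}
\label{telimit}
Suppose that there are reversible models $X_k$, with signals $Y^{(k)}$, such that $d_T(Y^{(k)},Y_n)\to0$ as $k\to\infty$ for every $T>0$. Then a coherent family $(\nu_\alpha)$ exists. If $Y_n$ is represented by a reversible model with $L<\infty$ states, the family can be chosen so that each $\nu_\alpha$ is carried by at most $L$ points.
\end{te}
\begin{proof}
Let $\pi_k$ be the stationary law of $X_k$. All norms and integrals on its state space refer to the measure $M\pi_k$. We use the subspace $\cU_0\subset\cU$ and the maps $U_k:\cU_0\to L^2(M\pi_k)$ of Lemma \ref{lemtransfer}. As in that lemma, $f\in\cU_0$ is called \emph{admissible} if $\|(U_kf)^-\|_2\to0$. The admissible vectors form a closed convex cone which contains $\one$ and is preserved by words. It is also preserved by $J$, because
\begin{align}
J\,=\,\lim_{t\to0}t^{-1}\big(\Pi_0e^{tA}\Pi_1+\Pi_1e^{tA}\Pi_0\big).
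\end{align}

\emph{Step 1: the functions $\ell_j$ are admissible.} The indicators of the vertices of the path are eigenvectors of $-D$. The eigenvalue is $1/2$ for $o_0$, it is at least $1$ for the other $o_i$, and it is $1/(i+1)$ for $c_i$. Hence
\begin{align}
\one_{o_0}\,=\,\lim_{t\to\infty}e^{t/2}e^{tD}\Pi_1\one
\end{align}
is admissible, and so is $\one_{c_1}=4J\one_{o_0}$.

Suppose that $\one_{c_i}$ is admissible and $i<N$. By \eqref{defA}, the vector $J^2\one_{c_i}$ is the sum of an element of $\cV$ and of a combination of $\one_{c_{i-1}},\one_{c_i},\one_{c_{i+1}}$ with strictly positive coefficients, the first of these terms being absent if $i=1$. Since $D\leq-I$ on $\cV$, the admissible vector $e^{t/(i+2)}e^{tD}J^2\one_{c_i}$ tends to a positive multiple of $\one_{c_{i+1}}$ as $t\to\infty$. By induction all the $\one_{c_i}$ are admissible.

For $1\leq j\leq r$ we have
\begin{align}
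J^2\one_{c_{3j}}\,=\,J\big(\one_{o_{3j-1}}+\one_{o_{3j}}\big)\,=\,\ell_j+g_j,
\end{align}
where $g_j$ is a positive combination of the indicators of $c_{3j-1},c_{3j},c_{3j+1}$. Thus $g_j$ and $\ell_j+g_j$ are admissible, and the $g_j$ are pairwise orthogonal. There is $j'\neq j$ with $\ell_{j'}=\ell_j$ in $\cU$. Lemma \ref{lemtransfer}(3), applied with $g_j$ and $g_{j'}$, shows that $\ell_j$ is admissible. By \eqref{list} it follows that $\cV\subset\cU_0$, and that the indicator $\one_\alpha$ of each type is admissible.

\emph{Step 2: construction of standard laws.} Fix a type $\alpha$, and regard the coordinates $z_1,z_2,\dots$ of $K_\alpha$ as elements of $\cV$. Consider the vector-valued function
\begin{align}
\Phi_k\,:=\,(U_k\one_\alpha,\,U_kz_1,\,U_kz_2,\dots)
\end{align}
on the state space of $X_k$. For $\alpha_j=\alpha$ let $L_j(\tau,u):=\tau\ell_j(0)+\nabla\ell_j\cdot u$, so that $L_j(\Phi_k)=U_k\ell_j$. By \eqref{list} and the boundedness of $K_\alpha$, the inequalities $L_j\geq0$ define the cone $C_\alpha:=\{(\tau,\tau z):\tau\geq0,\ z\in K_\alpha\}$.

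By Hoffman's bound \cite{Hof}, the distance of any point $\phi$ from $C_\alpha$ is at most a constant times $\sum_jL_j(\phi)^-$. By Step 1, the distance of $\Phi_k$ from $C_\alpha$ therefore tends to zero in $L^2$. Projecting $\Phi_k$ pointwise onto $C_\alpha$ we get functions $\chi_\alpha^k\geq0$ and $Z_\alpha^k$, the latter with values in $K_\alpha$, such that
\begin{align}
\big\|\chi_\alpha^k\,f(Z_\alpha^k)-U_kf\big\|_2\to0\qquad\text{for every affine }f\text{ on }K_\alpha.
\label{approx}
\end{align}

Let $\nu_\alpha^k$ be the image of the measure $(\chi_\alpha^k)^2M\pi_k$ under $Z_\alpha^k$. By \eqref{approx} and \eqref{isometry}, $\int fg\,d\nu_\alpha^k\to\langle f,g\rangle$ for all affine $f,g$. Since the polytopes are compact, we may pass to a subsequence along which every $\nu_\alpha^k$ converges weakly. The limits $\nu_\alpha$ are standard laws.

\emph{Step 3: coherence.} Fix a link $\alpha\sim\beta$ and $0<t\leq1$. Below, $C$ denotes constants which do not depend on $k$ or $t$. Let $P_t^k$ be the transition operator of $X_k$, and define a measure on pairs of states by
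\begin{align}
\gamma_k(a,b)\,:=\,t^{-1}M\pi_k(a)\,P_t^k(a,b)\,\chi_\alpha^k(a)\,\chi_\beta^k(b).
\end{align}
Its first marginal has density $t^{-1}\chi_\alpha^kP_t^k\chi_\beta^k$. By \eqref{defA},
\begin{align}
A\one_\beta\,=\,\sum_{\beta'\sim\beta}(\one_{\beta'}-\one_\beta)-\one_\beta+J\one_\beta.
\end{align}
Hence $t^{-1}e^{tA}\one_\beta=\one_\alpha+\rho_t+\delta_t$, where $\|\delta_t\|\leq Ct$ and $\rho_t$ is a linear combination of $J\one_\beta$ and of the $\one_{\beta'}$ with $\beta'\neq\alpha$. These vectors are admissible and orthogonal to $\one_\alpha$. Thus $\|\chi_\alpha^k\,U_k\rho_t\|_1\to0$ by Lemma \ref{lemtransfer}(2) and \eqref{approx}. Using also \eqref{isometry} we get
\begin{align}
\limsup_{k\to\infty}\big\|t^{-1}\chi_\alpha^kP_t^k\chi_\beta^k-(\chi_\alpha^k)^2\big\|_1\,\leq\,Ct.
\label{marginal}
\end{align}
By reversibility, the second marginal of $\gamma_k$ satisfies the same estimate with $\alpha$ and $\beta$ exchanged.

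Let $f$ be a shared coordinate on $K_\alpha$ and let $g$ be the corresponding coordinate on $K_\beta$. As elements of $\cU$ they satisfy $\langle f,g\rangle=0$ and, by \eqref{link}, $\langle f,Ag\rangle=1/2$. By \eqref{approx} and \eqref{isometry},
\begin{align}
\lim_{k\to\infty}\int f(Z_\alpha^k(a))\,g(Z_\beta^k(b))\,d\gamma_k\,=\,t^{-1}\langle f,e^{tA}g\rangle\,\geq\,\frac12-Ct.
\end{align}
By \eqref{marginal} and its counterpart, the integrals of $f(Z_\alpha^k(a))^2$ and of $g(Z_\beta^k(b))^2$ have upper limits at most $1/2+Ct$. Write $\zeta_\alpha^k$ and $\zeta_\beta^k$ for the vectors of shared coordinates of $Z_\alpha^k$ and $Z_\beta^k$. Expanding the square and summing over the $d$ coordinates we obtain
\begin{align}
\limsup_{k\to\infty}\int\big\|\zeta_\alpha^k(a)-\zeta_\beta^k(b)\big\|^2\,d\gamma_k\,\leq\,Ct.
\label{close}
\end{align}

Let $\psi$ be a function of the shared coordinates which is bounded by one and has Lipschitz constant at most one. The two marginal estimates, \eqref{close} and the Cauchy--Schwarz inequality give
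\begin{align}
\Big|\int\psi\,d\nu_\alpha-\int\psi\,d\nu_\beta\Big|\,\leq\,C\sqrt t.
\end{align}
Letting $t\to0$ proves that the family is coherent.

Finally, if one reversible model with $L$ states represents $Y_n$, take all the $X_k$ equal to it. Then $U_k$ and $\nu_\alpha^k$ do not depend on $k$, and $\nu_\alpha$ is the image of a measure on $L$ points.
\end{proof}

\section{Undecidability of detailed balance}
\subsection{The three behaviours of the signal}
The preceding results match the three possible outcomes of the run with three mutually exclusive properties of the signal.

\begin{te}
\label{tethree}
Let $n$ be an input of the machine.
\begin{enumerate}
\item If $n$ is accepted, then $Y_n$ has a finite reversible representation. Every such representation has at least as many states as the run has configurations.
\item If the run on $n$ never halts, then $Y_n$ has a countable reversible representation but no finite one.
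\item If $n$ is rejected, there is $T>0$ such that $d_T(Y,Y_n)\geq1/T$ for the signal $Y$ of every reversible model. Further, $\sigma(Y_n)\geq4/T^3$.
\end{enumerate}
\end{te}
\begin{proof}
The existence statements in (1) and (2) are Theorem \ref{teexist}. Suppose that a reversible model with $L<\infty$ states represents $Y_n$. By Theorem \ref{telimit} and Proposition \ref{propcoherent}(2), the sequence $y(l)$ takes at most $L$ values. Since the run does not repeat a configuration before halting, this completes the proof of (1) and (2).

Let $n$ be rejected. If the first claim in (3) were false, for each integer $k\geq 1$ there would be a reversible model with $d_k(Y^{(k)},Y_n)<1/k$. Theorem \ref{telimit} would then give a coherent family, contrary to Proposition \ref{propcoherent}(2). Now let $X$ be any model which represents $Y_n$. By Lemma \ref{lementropy} and the first claim, $1/T\leq\frac12\sqrt{T\ep(X)}$, that is, $\ep(X)\geq4/T^3$.
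\end{proof}

\subsection{Absence of an effective criterion}
We can now state the main result. Let $\mathfrak{M}$ be the set of the models which have rational rates and at most $N_0$ states, with $N_0$ as in Theorem \ref{tesignal}.

\begin{te}
\label{teund}
There is no algorithm which, given a model in $\mathfrak{M}$ with signal $Y$, always halts, answers ``yes'' whenever $Y$ has a finite reversible representation, and answers ``no'' whenever $\sigma(Y)>0$. In particular each of the following properties is undecidable on $\mathfrak{M}$:
\begin{enumerate}
\item $Y$ has a finite reversible representation;
\item $Y$ has a finite or countable reversible representation;
\item $\sigma(Y)=0$.
\end{enumerate}
This remains true if the algorithm is only applied to models whose signals have the properties in Proposition \ref{proptests}.
\end{te}
\begin{proof}
Given $n$, compute the model of Theorem \ref{tesignal}(3) and apply the algorithm to it. The set of the $n$ for which the answer is ``yes'' is decidable. By Theorem \ref{tethree} it contains every accepted input and no rejected input, which contradicts \eqref{insep}. Since (1) implies (2) and (2) implies (3), a decision procedure for any one of the three properties would be such an algorithm. The last assertion follows from Proposition \ref{proptests}.
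\end{proof}

\begin{coro}
There is a model in $\mathfrak{M}$ whose signal has a countable reversible representation but no finite one. Further, among the models in $\mathfrak{M}$ whose signals have finite reversible representations, the least number of states needed is not bounded by any computable function of the rates.
\end{coro}
\begin{proof}
By \eqref{insep} the set of accepted inputs is undecidable. Hence some run never halts, and Theorem \ref{tethree}(2) applies to it. By Theorem \ref{tethree}(1), a computable bound on the number of states would bound the length of the accepting runs, and would thus make acceptance decidable.
\end{proof}

\begin{os}
Property (3) is also undecidable if the infimum in \eqref{sigma} is taken over finite models only. Indeed, that infimum vanishes for $Y_n$ when $n$ is accepted, and it is at least $\sigma(Y_n)>0$ when $n$ is rejected. We stress that $N_0$ is large, since it depends on the machine of Section \ref{secmachine}, and that we have not tried to reduce it. The theorem does not exclude criteria for particular small models, nor algorithms which approximate $\sigma(Y)$ up to an additive error.
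\end{os}

\section{Some remarks on transition functions}
Suppose now that the open states can be told apart. The successive visits to $\cS^+$ form a Markov renewal process, and the observer knows the block $P_t(a,b)$, $a,b\in\cS^+$, of the transition function. For a reversible chain the spectral theorem gives the representation of Kendall \cite{Ken},
\begin{align}
\pi(a)P_t(a,b)\,=\,\int_{[0,\infty)}e^{-ut}\,\mu_{ab}(du),
\label{kendall}
\end{align}
where $(\mu_{ab})$ is a measure with values in the symmetric positive semidefinite matrices. For a single state this necessary condition is essentially sufficient: Kingman \cite{Kin} characterized the diagonal transition probabilities of reversible chains by complete monotonicity. Our construction shows that this theorem has no effective extension to finite blocks.

\begin{coro}
Given a model in $\mathfrak{M}$, it is undecidable whether there is a reversible model whose state space contains $\cS^+$ and which has the same transition probabilities $P_t(a,b)$ for all $a,b\in\cS^+$ and $t\geq0$. This holds whether or not the reversible model is required to be finite, and even if the given block is known to have the form \eqref{kendall}.
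\end{coro}
\begin{proof}
By the proof of Theorem \ref{tesignal}(2), the model of any lift satisfies
\begin{align}
\pi(a)=\frac{m(a)}{M},\qquad\pi(a)P_t(a,b)\,=\,M^{-1}\langle\one_a,e^{tA}\one_b\rangle,\qquad a,b\in\cS^+.
\end{align}
Thus the block does not depend on the lift, and it has the form \eqref{kendall}. If $n$ is accepted, Theorem \ref{teexist} gives a finite reversible model with this block.

Conversely, the block of any model determines $\pi(a)=\lim_{t\to\infty}P_t(a,a)$ for $a\in\cS^+$. Hence it determines the probabilities $\mathbb{P}(X(t_1)\in\cS^+,\dots,X(t_p)\in\cS^+)$ and, by inclusion--exclusion, the law of $\one_{\cS^+}(X)$. A reversible model with the same block would therefore represent $Y_n$, which is impossible when $n$ is rejected. The conclusion follows from \eqref{insep}.
\end{proof}

\section{Auxiliary results}
It remains to prove the two lemmas used in Theorems \ref{telimit} and \ref{tethree}. In the first one $\cU_0\subset\cU$ denotes the linear span of the vectors $W\one$, where $W$ runs over all words.

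\begin{lem}
\label{lemtransfer}
Let $X_k$ be reversible models, with stationary laws $\pi_k$ and signals $Y^{(k)}$, such that $d_T(Y^{(k)},Y_n)\to0$ for every $T$. Write $W^k$ for the operator defined by a word $W$ on $L^2(M\pi_k)$. There are linear maps $U_k:\cU_0\to L^2(M\pi_k)$ such that, for all $f,g\in\cU_0$ and all words $W$,
\begin{align}
\langle U_kf,U_kg\rangle\to\langle f,g\rangle,\qquad\|W^kU_kf-U_kWf\|_2\to0.
\label{isometry}
\end{align}
Call $f\in\cU_0$ admissible if $\|(U_kf)^-\|_2\to0$. Then the following assertions hold.
\begin{enumerate}
\item The admissible vectors form a closed convex cone which contains $\one$ and is mapped into itself by every word.
\item If $g,g'$ are admissible and orthogonal, then $\|U_kg\cdot U_kg'\|_1\to0$.
\item If $g,g',f+g,f+g'$ are admissible and $g,g'$ are orthogonal, then $f$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
The letters are self-adjoint on $L^2(M\pi_k)$ as well as on $\cU$. By the convergence of the signals and \eqref{words}, for any two words $V,W$ we have
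\begin{align}
\langle V^k\one,W^k\one\rangle\,=\,M\pi_k\big((V^*W)^k\one\big)\,\to\,\langle V\one,W\one\rangle.
\label{gram}
\end{align}
Choose a basis of $\cU_0$ of the form $W_1\one,\dots,W_p\one$, and define $U_kW_i\one:=W_i^k\one$. The first limit in \eqref{isometry} follows from \eqref{gram}, and it implies that $\sup_k\|U_k\|<\infty$.

If $V$ is any word and $V\one=\sum_i u_iW_i\one$, then \eqref{gram} gives
\begin{align}
\|V^k\one-U_kV\one\|_2^2\,=\,\Big\|V^k\one-\sum_iu_iW_i^k\one\Big\|_2^2\,\to\,\Big\|V\one-\sum_iu_iW_i\one\Big\|^2\,=\,0.
\label{wordlimit}
\end{align}
Taking $V=WW_i$ proves the second limit in \eqref{isometry} on the basis, and hence on $\cU_0$.

(1) The negative part is subadditive, positively homogeneous and Lipschitz. Together with the bound on $\|U_k\|$, this shows that the admissible vectors form a closed convex cone. It contains $\one$ by \eqref{wordlimit} with $V=P_0$. Since $W^k$ preserves positivity,
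\begin{align}
(U_kWf)^-\,\leq\,|U_kWf-W^kU_kf|+W^k\big((U_kf)^-\big).
\end{align}
As $W^k$ is a contraction, the right-hand side tends to zero in $L^2$ when $f$ is admissible.

(2) For real numbers $u,v$ we have $|uv|=uv+2u^+v^-+2u^-v^+$. Apply this to $U_kg$ and $U_kg'$ and integrate. The first term tends to $\langle g,g'\rangle=0$, and the other two tend to zero by the Cauchy--Schwarz inequality.

(3) Note that $f=(f+g)-g\in\cU_0$, and that pointwise
\begin{align}
(U_kf)^-\leq|U_kg|+\big(U_k(f+g)\big)^-,\qquad(U_kf)^-\leq|U_kg'|+\big(U_k(f+g')\big)^-.
\end{align}
Multiplying these inequalities and integrating gives $\|(U_kf)^-\|_2^2\leq\|U_kg\cdot U_kg'\|_1+o(1)$. This tends to zero by (2).
\end{proof}

\begin{lem}
\label{lementropy}
For every model $X$ with signal $Y$ there is a reversible model whose signal $\overline Y$ satisfies $d_T(Y,\overline Y)\leq\frac12\sqrt{T\ep(X)}$ for all $T>0$.
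\end{lem}
\begin{proof}
Keep the state space and the open states, and use the rates
\begin{align}
\overline q(a,b)\,:=\,\frac{F(a,b)+F(b,a)}{2\pi(a)}.
\end{align}
By stationarity $\sum_bF(a,b)=\sum_bF(b,a)$, so that the total jump rate of each state is unchanged. The new jump chain is irreducible and has the finite invariant measure $a\mapsto\sum_bF(a,b)$. Hence it is recurrent and there is no explosion. Started from $\pi$, the new chain is a reversible model $\overline X$.

On $[0,T]$ the density of the law of $X$ with respect to that of $\overline X$ is the product of the ratios $q/\overline q$ over the jumps of the path. The mean number of jumps of $X$ from $a$ to $b$ is $TF(a,b)$. The relative entropy of the two laws is therefore
\begin{align}
H\,=\,T\sum_{a\neq b}F(a,b)\log\frac{2F(a,b)}{F(a,b)+F(b,a)},
\end{align}
and the series converges absolutely because $\sum F(a,b)<\infty$. For $u,v>0$ the inequality $u+v\geq2\sqrt{uv}$ gives
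\begin{align}
u\log\frac{2u}{u+v}+v\log\frac{2v}{u+v}\,\leq\,\frac12(u-v)\log\frac uv.
\end{align}
Pairing $(a,b)$ with $(b,a)$ we obtain $H\leq T\ep(X)/2$; if exactly one flow of a pair vanishes, this is trivial since $\ep(X)=\infty$. By Pinsker's inequality the total variation distance between the two path laws is at most $\sqrt{H/2}$. Passing to the signals cannot increase this distance.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} D. Blackwell and L. Koopmans. On the identifiability problem for functions of finite Markov chains. \emph{Ann. Math. Statist.} 28 (1957), 1011--1015.
\bibitem{BYP} W.J. Bruno, J. Yang and J.E. Pearson. Using independent open-to-closed transitions to simplify aggregated Markov models of ion channel gating kinetics. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 6326--6331.
\bibitem{CH} D. Colquhoun and A.G. Hawkes. On the stochastic properties of single ion channels. \emph{Proc. Roy. Soc. London B} 211 (1981), 205--235.
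\bibitem{Dha} S.W. Dharmadhikari. Sufficient conditions for a stationary process to be a function of a finite Markov chain. \emph{Ann. Math. Statist.} 34 (1963), 1033--1041.
\bibitem{Ehr} J. Ehrich. Tightest bound on hidden entropy production from partially observed dynamics. \emph{J. Stat. Mech.} (2021), 083214.
\bibitem{FR} D.R. Fredkin and J.A. Rice. On aggregated Markov processes. \emph{J. Appl. Probab.} 23 (1986), 208--214.
\bibitem{Hel} A. Heller. On stochastic processes derived from Markov chains. \emph{Ann. Math. Statist.} 36 (1965), 1286--1291.
\bibitem{Hof} A.J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49 (1952), 263--265.
\bibitem{Kei} J. Keilson. \emph{Markov Chain Models: Rarity and Exponentiality}. Springer, 1979.
\bibitem{Ken} D.G. Kendall. Unitary dilations of one-parameter semigroups of Markov transition operators, and the corresponding integral representations for Markov processes with a countable infinity of states. \emph{Proc. London Math. Soc.} (3) 9 (1959), 417--431.
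\bibitem{Kie} P. Kienker. Equivalence of aggregated Markov models of ion-channel gating. \emph{Proc. Roy. Soc. London B} 236 (1989), 269--309.
\bibitem{KK} S. Kijima and H. Kijima. Statistical analysis of channel current from a membrane patch I. \emph{J. Theoret. Biol.} 128 (1987), 423--434.
\bibitem{Kin} J.F.C. Kingman. Markov transition probabilities II. Completely monotonic functions. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1967), 1--9.
\bibitem{Klein} A. Klein. A generalization of Markov processes. \emph{Ann. Probab.} 6 (1978), 128--132.
\bibitem{KCG} P. Koiran, M. Cosnard and M. Garzon. Computability with low-dimensional dynamical systems. \emph{Theoret. Comput. Sci.} 132 (1994), 113--128.
\bibitem{Kol} A.N. Kolmogorov. Zur Theorie der Markoffschen Ketten. \emph{Math. Ann.} 112 (1936), 155--160.
\bibitem{Lar} B. Larget. A canonical representation for aggregated Markov processes. \emph{J. Appl. Probab.} 35 (1998), 313--324.
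\bibitem{MBHP} I.A. Mart\'inez, G. Bisker, J.M. Horowitz and J.M.R. Parrondo. Inferring broken detailed balance in the absence of observable currents. \emph{Nat. Commun.} 10 (2019), 3542.
\bibitem{Min} M.L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Moo} C. Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.} 64 (1990), 2354--2357.
\bibitem{OC} C.A. O'Cinneide. Characterization of phase-type distributions. \emph{Comm. Statist. Stochastic Models} 6 (1990), 1--57.
\bibitem{Paz} A. Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.
\bibitem{Rog} H. Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
\bibitem{Sch} J. Schnakenberg. Network theory of microscopic and macroscopic behavior of master equation systems. \emph{Rev. Mod. Phys.} 48 (1976), 571--585.
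\bibitem{SD1} D.J. Skinner and J. Dunkel. Improved bounds on entropy production in living systems. \emph{Proc. Natl. Acad. Sci. USA} 118 (2021), e2024300118.
\bibitem{SD2} D.J. Skinner and J. Dunkel. Estimating entropy production from waiting time distributions. \emph{Phys. Rev. Lett.} 127 (2021), 198101.
\bibitem{SM} L. Song and K.L. Magleby. Testing for microscopic reversibility in the gating of maxi K$^+$ channels using two-dimensional dwell-time distributions. \emph{Biophys. J.} 67 (1994), 91--104.
\bibitem{Tu} Y. Tu. The nonequilibrium mechanism for ultrasensitivity in a biological switch: sensing by Maxwell's demons. \emph{Proc. Natl. Acad. Sci. USA} 105 (2008), 11737--11741.
\end{thebibliography}

\end{document}
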